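\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pe}{\mathfrak{p}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
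\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ol}{\overline}
\newcommand{\br}{\mathrm{brok}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{A complete splitting of the diagonal for broken maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venugopalan and Woodward showed that the matching conditions in the broken
Fukaya algebra of a multiply cut symplectic manifold can be removed at edges
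whose gluing strata are toric. We remove them at all edges, with no
hypothesis on the cut. The broken Fukaya algebra is isomorphic to a bulk
deformation of the Fukaya algebra of the piece containing the Lagrangian,
whose structure maps are sums over rigid tropical graphs of products of
vertex weights. The weights of a sphere vertex are the matrix entries of an
operator, depending only on that vertex, on the logarithmic cohomology of
its evaluation spaces. These cohomology groups are finite-dimensional when
the cut loci have codimension at most two. In all other cases we show that
no finite-dimensional space can replace them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A multiple cut decomposes a compact symplectic manifold $X$ into the pieces
of a broken manifold $\XX$. Venugopalan and Woodward \cite{vw:trop} proved
that the Fukaya algebra of a Lagrangian $L$ lying in one piece $X_{P_0}$ can
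be computed by counting broken maps to $\XX$. Such a map has a component for
each vertex of a tropical graph, and neighboring components must agree in an
evaluation space $Y_e$ attached to the edge between them. These matching
conditions prevent the count from factoring over the vertices.

In the sequel \cite{vw:split} the same authors removed some of the matching
conditions, by using a torus action to push the diagonal to infinity. Their
Theorem 1.1 applies to an edge when its gluing stratum is a toric manifold
all of whose invariant divisors are relative divisors. The conditions at the
other edges remain. The degeneration may also create new edges, which again
carry matching conditions; see \cite[Remark 5.17]{vw:split}.

In this paper we remove the matching condition at every edge, for every
multiple cut, and no new tropical graphs appear. The torus action is
replaced by the K\"unneth decomposition of the diagonal in a sufficiently
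blown-up compactification of $Y_e$. Section \ref{sec:idea} describes the
method informally, and Section \ref{sec:related} compares it with earlier
splitting formulas.

To state the result, let $\cH(Y)$ be the direct limit of the even rational
cohomology groups of the toroidal compactifications of an evaluation space
$Y$. Merge the disk vertices of a tropical graph into a root $v_0$. Every
other vertex $v$ has an edge $e_0$ towards the root and further edges
$e_1,\dots,e_r$. Counting the spheres of the vertex $v$ alone, we construct
a \emph{vertex operator}
\[ N_v:\cH(Y_{e_1})\otimes\dots\otimes\cH(Y_{e_r})\to\cH(Y_{e_0}), \]
which is independent of perturbations and of the rest of the graph. A
\emph{branch} $\tau$ is a tree of spheres hanging from the root, and
composing its vertex operators gives a class $N(\tau)$. Define
\begin{equation}\label{eq:bulk}
\fb:=\sum_{\tau\text{ rigid}}
\frac{\prod_{e}|\cT(e)|}{|\Aut(\tau)|}\,q^{A(\tau)}N(\tau).
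\end{equation}
Here $A$ is the area, $|\cT(e)|$ is the lattice length of the direction of
$e$, and the product includes the edge to the root. Counting punctured treed
disks in $X_{P_0}$, with the punctures constrained by classes
$\alpha_1,\dots,\alpha_k$, gives operations $\fq(\alpha_1,\dots,\alpha_k)$
on the Morse complex of $L$. The \emph{completely split Fukaya algebra}
$CF(X_{P_0},L;\fb)$ has structure maps
\begin{equation}\label{eq:msplit}
m_\spl:=\sum_{k\ge0}\frac1{k!}\,\fq(\underbrace{\fb,\dots,\fb}_{k}).
\end{equation}

\begin{theorem}[Complete splitting]\label{thm:main}
Let $\XX$ be any broken manifold and $L\subset X_{P_0}$ a rational
Lagrangian brane, as in \cite{vw:trop}. For generic perturbation data there
is a strictly unital $A_\infty$-isomorphism
\[ CF_\br(\XX,L)\to CF(X_{P_0},L;\fb) \]
which is the identity modulo a positive power of $q$. Consequently $CF(X,L)$
is $A_\infty$-homotopy equivalent to $CF(X_{P_0},L;\fb)$.
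\end{theorem}

Choosing a basis of each $\cH(Y)$ turns \eqref{eq:msplit} into a sum of
products.

\begin{corollary}[Product formula]\label{cor:product}
The algebra $CF(X,L)$ is homotopy equivalent to the algebra with structure
maps
\[
\sum_\Gamma\frac{\prod_e|\cT(e)|}{|\Aut(\Gamma)|}
\sum_{\alpha}\ \fq\bigl((\alpha_e)_{e\ni v_0}\bigr)
\prod_{v\neq v_0}q^{A(v)}N_v\bigl[(\alpha_e)_{e\ni v}\bigr].
\]
Here $\Gamma$ runs over rooted rigid tropical graphs with homology classes
at the sphere vertices, $\alpha$ assigns a basis element of $\cH(Y_e)$ to
each edge, and $N_v[\,\cdot\,]\in\Q$ is the corresponding matrix entry of
$N_v$. For each $\Gamma$ only finitely many $\alpha$ contribute.
\end{corollary}

One would like each edge to carry a fixed finite-dimensional space, as it
does for a single cut. The next result determines when this is possible.
Recall that a polytope $P$ of the cut has a cut space $X_P$ and a torus $T_P$
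of dimension $\codim P$.

\begin{theorem}[Finite-dimensional splittings]\label{thm:finite}
Let $\rho$ be the largest value of $\dim T_P$ for which $X_P$ is non-empty.
\begin{enumerate}
\item If $\rho\le2$, in particular if $\dim X=4$, then each evaluation space
$Y$ has a unique toroidal compactification $\ol Y$, and
$\cH(Y)=H^\even(\ol Y;\Q)$.
\item If $\rho\ge3$, there are an evaluation space $Y$ and constrained sphere
vertices $v_i,v'_j$, $i,j\ge1$, such that the number of maps obtained by
matching $v_i$ with $v'_j$ in $Y$ is $|i-j|$. This matrix has infinite rank.
So the two-vertex counts at this edge do not factor through any
finite-dimensional vector space.
\end{enumerate}
\end{theorem}

Part (b) excludes a finite splitting rule valid for all vertices. It does
not say that each individual Fukaya algebra involves infinitely many classes
at one edge. A stabilizing divisor is fixed throughout the paper, and we do
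not prove that the operators $N_v$ are independent of it.

Section \ref{sec:background} states the analytic results that we take from
\cite{vw:trop}. Section \ref{sec:log} constructs the spaces $\cH(Y)$, and
Section \ref{sec:vertex} the vertex operators. The split algebra is defined
in Section \ref{sec:split}. Theorem \ref{thm:main} and Corollary
\ref{cor:product} are proved in Section \ref{sec:homotopy}, and Theorem
\ref{thm:finite} in Section \ref{sec:finite}.

\section{Background}\label{sec:background}

Our notation follows \cite{vw:trop} and the summary in
\cite[Section 2]{vw:split}. Dimensions are real.

\subsection{Broken manifolds}
Let $(X,\PP,\Phi)$ be a tropical Hamiltonian action of a torus $T$, with a
cutting datum and dual polytopes $P^\vee$. A polytope $P\in\PP$ has a
subtorus $T_P$, whose Lie algebra $\t_P$ is the annihilator of $TP$. It also
has a cut space $X_P$, with compactification
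$\ol X_P=\bigcup_{Q\subseteq P}X_Q$. The piece $\XX_P$ of the broken manifold
is a principal $T_{P,\C}$-bundle over $X_P$. We ignore polytopes with
$X_P=\emptyset$.

For $Q\subseteq P$, the part of $\XX_P$ over a neighborhood of $X_Q$ is the
\emph{$Q$-cylindrical end}. It is identified equivariantly with an open
subset of $\XX_Q$, compatibly for nested faces. One moves out along this end
by the translations $e^t$, with $t$ far inside the cone
$\Cone_{P^\vee}Q^\vee\subset\t_Q$. These cones form the normal fan of $P$.
Each contains $\t_P$ and is simplicial modulo $\t_P$.

The brane $L$ lies in a top-dimensional piece $X_{P_0}$. We fix a cylindrical
stabilizing divisor $\DD\subset\XX$ disjoint from $L$
\cite[Chapter 5]{vw:trop}. A curve of area $A$ has intersection number
$A\deg\DD$ with it.

\subsection{Relative maps}
A \emph{relative map} is an unframed broken map that may have unmatched
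punctures, called \emph{legs}. Its domain is a stable treed disk, possibly
with sphere components, or a stable tree of spheres. The interior markings
are labelled and map to $\DD$. The component of a vertex $v$ is a holomorphic
map $u_v$ from a punctured curve to $\XX_{P(v)}$. Its homology class and area
$A(v)$ are those of its projection to $\ol X_{P(v)}$. It is
\emph{horizontally constant} if this projection is constant.

A tropical edge or leg $e$ has a polytope $P(e)$ and a non-zero direction
$\cT(e)\in\t_{P(e),\Z}$. The projected evaluation $\ev_e$ takes values in the
manifold
\[ Y_e:=Y(P(e),\cT(e)),\qquad Y(P,\mu):=\XX_P/T_{\mu,\C}, \]
where $T_{\mu,\C}$ is the subtorus generated by $\mu$. At a tropical edge the
two evaluations agree, and the edge then has $|\cT(e)|$ framings. The other
interior nodes are called \emph{internal}. They have direction zero and the
ordinary matching condition. We write $\DD$ also for its image in $Y_e$.

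The \emph{type} $\Gamma$ records all the discrete data. Put
\[ V(\Gamma):=\bigl\{(t(v)\in\t_{P(v)})_v:\
t(v_+)-t(v_-)\in\R\cT(e)\text{ for all edges }e=(v_+,v_-)\bigr\}. \]
The group $V(\Gamma)\otimes\C$ acts on maps of type $\Gamma$ by tropical
symmetries $u_v\mapsto e^{t(v)}u_v$. The action is locally free, because the
domain is stable and $T_{P,\C}$ acts freely on $\XX_P$. For a leg $e$ on a
vertex $v$, let $\bar t(e)$ be the image of $t(v)$ in $\t/\R\cT(e)$.

The \emph{metric parameters} of a treed disk are the lengths of its boundary
edges and the weights of its weighted inputs, which come from the homotopy
unit construction. A \emph{boundary degeneration} is an edge of length zero,
a breaking, or a weight equal to $0$ or $\infty$. A type is \emph{simple} if
it has no internal nodes and no boundary degenerations, and each vertex has
$n(v)=A(v)\deg\DD$ markings. For a simple type, $\M_\Gamma$ is the moduli
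space of maps of type $\Gamma$ for which no node or leg evaluates into $\DD$.

\subsection{Perturbations}
We use the domain-dependent perturbations of \cite[Chapter 6]{vw:trop}, which
follow Cieliebak and Mohnke \cite{cm}. They are defined over compactified
moduli spaces of domains, and legs count as special points. They are
\emph{local}: the almost complex structure on a component depends only on
that component with its special points, and on the metric parameters. The
Morse function depends only on the point of a segment and on the metric
parameters.

The almost complex structures lie in nested convex neighborhoods of a base
structure, which shrink as the number of markings grows. These neighborhoods
consist of uniformly tamed cylindrical structures for which $\DD$ is
holomorphic and stabilizing. A system of data is \emph{coherent} if it is a
product at broken edges, agrees with the datum for an ordinary input at
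weight $0$, and is pulled back by forgetting the input at weight $\infty$. We
consider only types in which each vertex, taken alone, is represented by a
map for some perturbation.

\subsection{Analytic results}
All the analysis that we need is contained in the following statement.

\begin{theorem}[{\cite[Chapters 6, 8, 9]{vw:trop}}]\label{thm:analysis}
Relative maps have these properties.
\begin{enumerate}
\item\label{a:index} {\upshape(Index)} The expected dimension $i(\Gamma)$ is a
number determined by the legs, the Morse labels and the glued homotopy class,
minus two for each internal node and minus one for each boundary
degeneration. Tropical edges and markings do not contribute. Sphere types
have even index and complex orientations.

\item\label{a:reg} {\upshape(Regularity)} On an unbroken domain, the
perturbation can be varied independently on the different components.
Consider a component that is neither horizontally constant nor contained in
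$\DD$. Its universal moduli space is a Banach manifold. On it, the
evaluations at the interior special points and the derivatives normal to
$\DD$ at the markings are jointly submersive. This remains true after disk
components are joined into a treed disk. Horizontally constant spheres are
regular for every perturbation, and their evaluation at any one special point
is a submersion.

\item\label{a:cpt} {\upshape(Compactness)} Let $u_\nu$ be maps of a simple
type $\Gamma$, for a convergent sequence of perturbations. A subsequence
Gromov converges to a relative map $u'$ with stable domain, whose type has an
edge collapse $\kappa:\Gamma'\to\Gamma$. The components of $u'$ in $\DD$ are
horizontally constant. There are $t_\nu\in V(\Gamma')$ with
$e^{-t_\nu(v)}u_\nu\to u'_v$ for each vertex $v$. The point $t_\nu(v)$ lies in
$\Cone_{P(\kappa v)^\vee}P(v)^\vee$, and its distance from the boundary of
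this cone tends to infinity. So does $|t_\nu(v_+)-t_\nu(v_-)|$ for each new
tropical edge. If a leg $e$ has polytope $Q$ in $\Gamma'$, then
\begin{equation}\label{eq:evconv}
e^{-\bar t_\nu(e)}\ev_e(u_\nu)\to\ev_e(u')\quad\text{in }Y(Q,\cT(e)).
\end{equation}

\item\label{a:fin} {\upshape(Finiteness)} Only finitely many types have
bounded area, given numbers of inputs and legs, and given directions at all
legs but one.

\item\label{a:glue} {\upshape(Boundary gluing)} Consider maps subject to
finitely many smooth conditions on the metric parameters and the evaluations
at legs. A regular isolated solution with exactly one boundary degeneration
is the limit of exactly one end of each adjacent one-dimensional moduli
space. The two ends at an edge of length zero have opposite orientations.

\item\label{a:or} {\upshape(Orientations)} Let $o_x$ be the $\Z/2$-graded
line of a generator $x$ of the shifted Morse complex, and let $\lambda$ be an
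oriented odd line. For moduli spaces $\M$ of treed disks there are graded
isomorphisms, defined up to positive factors,
\[ \lambda\otimes\det T\M\cong
\Hom(o_{x_1}\otimes\dots\otimes o_{x_d},o_{x_0}), \]
under which gluing at a broken edge corresponds to composition.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{vw:trop} these results are mostly formulated for maps of index at
most one with all punctures matched. Neither restriction matters for the
statements above. Part \ref{a:reg} is the unique continuation argument on a
single component, with tangencies treated as in \cite[Section 6]{cm}. A
variation on one component extends to a local datum by cutoff functions of
the cross-ratios formed with three markings that the component separates.
Parts \ref{a:cpt} and \ref{a:fin} are used for maps with legs in
\cite[Propositions 6.4 and 5.14]{vw:split}. Part \ref{a:fin} is uniform in
the perturbation: uniform taming bounds the homology classes, stability
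bounds the number of vertices, and balancing then determines the directions
on a tree. In \ref{a:glue} the conditions at legs are finite-dimensional
components of the section to which the implicit function theorem is applied,
as in \cite[Propositions 3.10 and 5.13]{vw:split}. Part \ref{a:or} is the
gluing isomorphism of determinant lines, which holds in every index; see also
\cite[Sections 11, 12]{seidel}.
\end{remark}

\subsection{Broken Fukaya algebras}
Let $C$ be the Morse complex of $L$ over the Novikov ring $\Lambda_{\ge0}$,
with the two extra generators of the homotopy unit construction. We regard a
collection of $d$-ary operations, $d\ge0$, as an element of
$\prod_d\Hom(C[1]^{\otimes d},C[1])$. This space has the Gerstenhaber product
$\circ$, and an $A_\infty$-structure is an odd element $m$ with $m\circ m=0$.

For a regular coherent perturbation $\Pe$, the structure $m_\br$ of
$CF_\br(\XX,L)$ counts maps $u$ of index zero, without legs, whose type is
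simple and whose tropical graph is rigid. If $u$ has $n(u)$ markings, then its
weight, summed over framings, is
\begin{equation}\label{eq:weight}
\pm\frac{\prod_e|\cT(e)|}{n(u)!}\,\Hol([\partial u])\,q^{A(u)}.
\end{equation}
The main theorem of \cite{vw:trop} says that $CF_\br(\XX,L)$ is
$A_\infty$-homotopy equivalent to $CF(X,L)$.

\section{Logarithmic cohomology of evaluation spaces}\label{sec:log}

\subsection{The idea of a complete splitting}\label{sec:idea}
The count at an edge is an intersection number in the non-compact manifold
$Y_e$. In a fixed compactification it is usually not homological. For
example, the subgroups of $(\C^\times)^2$ with slopes $(1,1)$ and $(1,2)$ meet
once, while their closures in $\P^1\times\P^1$ meet three times. The two extra
points are corners. They disappear once we blow up so that \emph{one} of the
curves is transverse to the strata.

A moduli space of relative maps can be put in such a position, because the
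translations that carry a sequence of maps to infinity generate symmetries of
the limit. Since only one side of each edge needs to be in good position, we
can choose the blow-ups inductively, from the leaves of the tree towards the
disk. Each branch then has a cohomology class. It remains to replace the
branches by fixed cycles in these classes, compatibly with the
$A_\infty$-relations.

\subsection{Relation to other splittings}\label{sec:related}
For a single cut the evaluation space is compact, and Charest and Woodward
\cite{cw} split its diagonal by a Morse flow, following Bourgeois \cite{bo}.
The method of \cite{vw:split}, and its algebraic counterpart due to Wu
\cite{wu}, are modelled on the toric formula of Fulton and Sturmfels
\cite{fs}. Product formulas for disk potentials in almost toric
four-manifolds are proved in \cite{vw:at,wo}.

For closed curves there are gluing formulas with arbitrary gluing strata.
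Parker's formula \cite{parker} uses refined cohomology, of which $\cH(Y)$ is
an analog. The idea of blowing up until evaluation maps are combinatorially
flat comes from Ranganathan \cite{ra} and Maulik--Ranganathan \cite{mr}, and is
related to Tevelev's tropical compactifications \cite{te}. The numerical
formula of \cite{mr} holds in all genera and uses insertions that couple the
different legs of a vertex. On a rooted tree we need only one class for each
edge. Herr, Holmes and Spelier \cite{hhs} use blow-ups to split logarithmic
invariants at a separating node of the domain.

The algebraic step in Section \ref{sec:homotopy} adapts the invariance of bulk
deformations of Fukaya--Oh--Ohta--Ono \cite{fooo}, and uses Fukaya's
pseudo-isotopies \cite{fukaya}. The class $\fb$ is analogous to the
Borman--Sheridan class of a Liouville subdomain; see \cite{tonkonog}.

\subsection{Compactifications}
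Fix $Y=Y(P,\mu)$. For $Q\subseteq P$ put
\[ Y_Q:=Y(Q,\mu),\qquad G_Q:=T_{Q,\C}/T_{\mu,\C},\qquad
c_Q:=(\Cone_{P^\vee}Q^\vee)/\R\mu. \]
A \emph{fan for $Y$} is a unimodular fan $\Sigma$ in $\t/\R\mu$ that
subdivides the cones $c_Q$. Any two fans have a common refinement.

Over a neighborhood of $X_Q$, the space $Y$ is an open subset of the principal
$G_Q$-bundle $Y_Q\to X_Q$. Form the associated bundle whose fiber is the toric
manifold of $\Sigma|c_Q$, and take the interior of the closure of this open
subset. By the compatibility of the ends, these charts glue to an oriented
manifold $Y^\Sigma$. It maps properly to $\ol X_P$, so it is closed. We call
it a \emph{toroidal compactification}.

A cone $\sigma\in\Sigma$ whose relative interior lies in that of $c_Q$ gives a
submanifold $O_\sigma\subset Y^\Sigma$ of codimension $2\dim\sigma$. It is the
quotient $\pi_\sigma:Y_Q\to O_\sigma$ by the subtorus generated by $\sigma$.
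If $y_\nu\to y$ in $Y_Q$, and all coordinates of $a_\nu\in\sigma$ tend to
infinity, then
\begin{equation}\label{eq:toric}
e^{a_\nu}y_\nu\to\pi_\sigma(y)\quad\text{in }Y^\Sigma.
\end{equation}

Since $\DD$ is cylindrical, its closure, again written $\DD$, is a submanifold
transverse to every $O_\sigma$. The \emph{strata} of $Y^\Sigma$ are the sets
$O_\sigma\cap\DD$ and $O_\sigma\setminus\DD$. The open stratum is
$Y^\circ:=Y\setminus\DD$, and the others have codimension at least two. A
refinement gives a smooth map $Y^{\Sigma'}\to Y^\Sigma$, which is the identity
over $Y$ and maps each stratum submersively to a stratum. Define
\[ \cH(Y):=\varinjlim_\Sigma H^\even(Y^\Sigma;\Q). \]

\begin{lemma}[Moving the constraints]\label{lem:move}
There is a smooth family $\phi_\xi$ of diffeomorphisms of $Y$, with $\xi$ in a
closed ball in a Euclidean space and $\phi_0=\Id$, with the following
properties. It extends to every $Y^\Sigma$ and preserves the strata. For each
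$y\in Y^\Sigma$, the map $\xi\mapsto\phi_\xi(y)$ is a submersion to the
stratum of $y$.
\end{lemma}

\begin{proof}
Over a neighborhood of a point of $X_Q\subset\ol X_P$, the space $Y$ is open
in $U\times G_Q$. Here $U\subset X_Q$ is a chart in which $\DD$ is empty or is
the zero set of a complex coordinate $z$. Take a basis of invariant vector
fields on $G_Q$ and the coordinate fields on $U$. Replace the two fields
normal to $\DD$, if any, by the real and imaginary parts of $z\partial_z$.
Multiply by a bump function on $U$ and by cutoff functions of the radial
coordinates normal to $X_Q$, equal to one near $X_Q$.

The resulting fields extend to every $Y^\Sigma$ and are tangent to the strata.
They span the tangent spaces of the strata wherever the cutoff is non-zero. By
compactness of $\ol X_P$, finitely many such fields $\zeta_i$ span everywhere.
Let $\phi_\xi$ be the time-one flow of $\sum\xi_i\zeta_i$.

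Each bracket $[\zeta_i,\zeta_j]$ is tangent to $\DD$ and is $G_Q$-invariant
near each point of each $X_Q$. So it is a combination of the $\zeta_l$ with
bounded coefficients. Gronwall's inequality gives
\[ \partial\phi_\xi/\partial\xi_i=
\sum\nolimits_l\bigl(\delta_{il}+O(|\xi|)\bigr)\,\zeta_l\circ\phi_\xi \]
uniformly on $Y$, and therefore on every $Y^\Sigma$ by density. Restrict $\xi$
to a ball on which this matrix is invertible.
\end{proof}

\subsection{Flat chains}
The \emph{limit set} of a map from $Z$ to a closed manifold consists of the
limits of images of sequences in $Z$ with no convergent subsequence. A smooth
map from an oriented manifold $Z$ without boundary is a \emph{pseudocycle} if
its limit set is covered by smooth images of countably many manifolds of
dimension at most $\dim Z-2$.

We use three standard facts. Pseudocycles modulo cobordism form integral
homology \cite{zinger}. Maps from closed oriented manifolds span rational
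homology \cite{thom}. Finally, suppose two pseudocycles of complementary
dimensions are transverse, and the limit set of each misses the closure of the
other. Then their signed intersection count is the homological intersection
number \cite[Section 6.5]{ms}.

\begin{definition}[Flat chain]
Let $f:Z\to Y^\circ$ be a smooth map from an oriented manifold with boundary.
It is \emph{flat for $\Sigma$} if its limit set in $Y^\Sigma$ is covered by
countably many smooth maps $K\to S$ to strata, with
\begin{equation}\label{eq:flat}
\dim K\le\dim Z-\max(2,\codim S),
\end{equation}
and the same holds for $\partial Z$ in place of $Z$. A \emph{flat chain} is a
rational combination of maps that are flat for some fan. We identify disjoint
union with sum, and reversal of orientation with change of sign. A \emph{flat
cycle} is a combination of such maps without boundary.
\end{definition}

Let $S'$ be a stratum of a refinement lying over $S$. Then $K\times_SS'$ is a
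manifold, and
\begin{equation}\label{eq:refine}
\dim(K\times_SS')=\dim K+\codim S-\codim S'.
\end{equation}
Moreover $S'$ is open exactly when $S$ is. So \eqref{eq:flat} passes to
refinements.

\begin{lemma}[Pull-back]\label{lem:pull}
Let $\pi:B'\to B$ be a smooth map of closed oriented manifolds that is an
oriented diffeomorphism over an open set $U$. Let $f:Z\to U$ be a pseudocycle
in $B$ with limit set $\Omega$. Suppose $\pi^{-1}(\Omega)$ is covered by
countably many manifolds of dimension at most $\dim Z-2$. Then the lift $f'$
is a pseudocycle, and $\PD[f']=\pi^*\PD[f]$ in rational cohomology.
\end{lemma}

\begin{proof}
The limit set of $f'$ lies in $\pi^{-1}(\Omega)$. A generic map $g:E\to B'$
from a closed oriented manifold of complementary dimension misses
$\pi^{-1}(\Omega)$ and is transverse to $f'$. Hence
$f'\cdot g=f\cdot(\pi\circ g)$. Such maps $g$ span rational homology.
\end{proof}

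By \eqref{eq:refine} and Lemma \ref{lem:pull}, an even-dimensional flat cycle
$Z$ has a class $[Z]\in\cH(Y)$. It is the Poincar\'e dual of $Z$ in any
$Y^\Sigma$ for which $Z$ is flat.

\begin{lemma}[Flat representatives]\label{lem:flat}
The classes of flat cycles span $\cH(Y)$. An even-dimensional flat cycle of
class zero is the boundary of a flat chain.
\end{lemma}

\begin{proof}
Make a map from a closed oriented manifold to $Y^\Sigma$ transverse to the
strata, and restrict it to the preimage of $Y^\circ$. The result is flat. This
proves the first claim.

For the second, choose $\Sigma$ such that $Z$ is flat and rationally
null-homologous in $Y^\Sigma$. After multiplying $Z$ by a positive integer,
there is a cobordism of pseudocycles $W\to Y^\Sigma$ with $\partial W=Z$. Fix a
finite-dimensional space of vector fields spanning $TY^\Sigma$, and let
$\psi_r$ be the flow of a small generic element. By Sard's theorem the
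following maps are transverse to all strata: $\psi_1W$, $\psi_1Z$, the trace
$(r,z)\mapsto\psi_r(z)$ of $Z$ for $0<r\le1$, and the corresponding maps from
the manifolds that cover the limit sets of $W$ and $Z$.

Restrict $\psi_1W$ and the trace over $[0,1]$ to the preimage of $Y^\circ$.
Both satisfy \eqref{eq:flat}, by transversality for $r>0$ and by the flatness
of $Z$ at $r=0$. The boundary of their difference is $Z$.
\end{proof}

\section{Vertex operators}\label{sec:vertex}

\subsection{Limits of evaluations}
We bound the dimension of the limit set of an evaluation map, stratum by
stratum. Markings on horizontally constant components are handled as in
\cite{cm}.

\begin{definition}[Reduction]
Let $u'$ be a limit as in Theorem \ref{thm:analysis}\ref{a:cpt}. Regard a node
or leg as a point of $(u')^{-1}(\DD)$ if it evaluates into $\DD$. A
\emph{cluster} is a connected component of $(u')^{-1}(\DD)$ containing a node
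or a leg. Thus it is a node, a leg, or a tree of horizontally constant
spheres.

The \emph{reduction} of $u'$ is obtained by deleting the markings in clusters
and contracting the components that become unstable. These components are
constant maps or trivial cylinders. A cluster that contracts to a smooth point
had at least two markings, so the adjacent component is tangent to $\DD$ there
\cite[Lemma 7.2]{cm}. We keep this point as a special point and impose the
tangency as a condition. The \emph{reduced type} records the type of $u'$ and
the positions of its clusters.
\end{definition}

By locality, the perturbation on the components that are not horizontally
constant is unaffected. So each reduced type $\Gamma'$ has a moduli space. Each
cluster lowers the index by two, since it imposes either a tangency or the
condition that one evaluation lies in $\DD$. Theorem
\ref{thm:analysis}\ref{a:index} gives $i(\Gamma')\le i(\Gamma)$, and
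\begin{equation}\label{eq:drop}
i(\Gamma')\le i(\Gamma)-2
\quad\text{if $u'$ has a cluster or an internal node.}
\end{equation}

\begin{lemma}[Transversality]\label{lem:trans}
The universal moduli space of an unbroken simple or reduced type is cut out
transversally. For a sphere type, the evaluation at any one leg is a
submersion to $Y_Q\setminus\DD$ or to $Y_Q\cap\DD$, as prescribed by the type.
\end{lemma}

\begin{proof}
For one component this is Theorem \ref{thm:analysis}\ref{a:reg}. A
horizontally constant component in a cluster moves among the fibers contained
in $\DD$, so its evaluation submerses to $\DD$. At a node in a cluster we read
the matching condition inside $\DD$.

Now use induction from the leaves towards the chosen leg, or towards the treed
disk. Each subtree attached to a component $v$ has its own variations of the
perturbation, and submerses to the space in which it is matched. Hence the
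fiber product is transverse, and it submerses to the universal moduli space of
$v$.
\end{proof}

Choose a fan $\Sigma_e$ for each leg of a simple type $\Gamma$. For a reduced
type $\Gamma'$ and cones $\sigma_e\in\Sigma_e$, put
\[ V_\sigma:=\{t\in V(\Gamma'):\bar t(e)\in\R\sigma_e\text{ for all legs }e\},
\qquad i^\red:=i(\Gamma')-2\dim V_\sigma, \]
where $\R\sigma_e$ is the linear span. The group $V_\sigma\otimes\C$ acts
locally freely and preserves the maps $\pi_{\sigma_e}\circ\ev_e$. If the moduli
space of $\Gamma'$ is regular, its image under these maps is therefore covered
by countably many local slices of dimension $i^\red$. In particular it is empty
when $i^\red<0$.

\begin{definition}[Adapted fan]\label{def:adapted}
Let $\Gamma$ be a simple sphere type with legs $e_0,\dots,e_r$, and fix fans
$\Sigma_1,\dots,\Sigma_r$ at $e_1,\dots,e_r$. For each reduced type $\Gamma'$
of a limit of maps of type $\Gamma$, and each choice of $\sigma_j\in\Sigma_j$,
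consider the rational subspace
\begin{equation}\label{eq:sub}
\{\bar t(e_0):\ t\in V(\Gamma'),\ \bar t(e_j)\in\R\sigma_j\text{ for }j\ge1\}
\subset\t/\R\cT(e_0).
\end{equation}
A fan $\Sigma_0$ at $e_0$ is \emph{adapted} if each of these subspaces is the
common kernel of linear forms, none of which takes both signs on a cone of
$\Sigma_0$.
\end{definition}

By Theorem \ref{thm:analysis}\ref{a:fin} there are finitely many subspaces
\eqref{eq:sub}, even when all perturbations are allowed. Slicing a fan by
finitely many rational hyperplanes and then making it unimodular gives an
adapted fan. Refinements of adapted fans are adapted.

\begin{proposition}[Convergence]\label{prop:limit}
Let $u_\nu\in\M_\Gamma$ be a sequence as in Theorem
\ref{thm:analysis}\ref{a:cpt}, and choose any fans $\Sigma_e$. After passing to
a subsequence, one of the following holds.
\begin{enumerate}
\item\label{l:good} The maps $u_\nu$ converge without translation. The type of
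the limit differs from $\Gamma$ at most by boundary degenerations, and no node
or leg evaluates into $\DD$.
\item\label{l:bad} There are a map $u$ of a reduced type $\Gamma'$ and strata
$S_e\subset O_{\sigma_e}$ such that
\[ \ev_e(u_\nu)\to\pi_{\sigma_e}(\ev_e(u))\in S_e\quad\text{for all legs }e,
\qquad i^\red\le i(\Gamma)-2. \]
If $\Gamma$ is a sphere type and the fan at $e_0$ is adapted, then also
\[ i^\red\le i(\Gamma)-\codim S_{e_0}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u'$ be the Gromov limit, with translations $t_\nu$. Let $u$ be its
reduction, of type $\Gamma'$. Along a contracted chain of components all
directions and projected evaluations agree. So $t_\nu$ restricts to an element
of $V(\Gamma')$, and \eqref{eq:evconv} holds for $u$.

\smallskip\noindent\emph{Step 1: The limits of the evaluations.}
Let $e$ be a leg, with polytope $Q$ in $\Gamma'$. The inequalities defining
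$c_Q$ are among those defining the cone in Theorem
\ref{thm:analysis}\ref{a:cpt}. So $\bar t_\nu(e)$ lies in $c_Q$, and its
distance from the boundary of $c_Q$ tends to infinity. Pass to a subsequence
for which $\bar t_\nu(e)$ stays in one cone of $\Sigma_e$ and each of its
coordinates converges in $[0,\infty]$. Let $\sigma_e$ be the face spanned by
the rays with infinite limit. Then
\begin{equation}\label{eq:ab}
\bar t_\nu(e)=a_\nu(e)+b_\nu(e),
\end{equation}
where all coordinates of $a_\nu(e)\in\sigma_e$ tend to infinity and $b_\nu(e)$
converges. The relative interior of $\sigma_e$ lies in that of $c_Q$.

The quotient $V(\Gamma')/V_\sigma$ embeds in
$\bigoplus_e(\t/\R\cT(e))/\R\sigma_e$, where the image of $t_\nu$ converges by
\eqref{eq:ab}. Hence $t_\nu=t'_\nu+t''_\nu$, with $t'_\nu\in V_\sigma$ and
$t''_\nu\to t''$ in $V(\Gamma')$. The point $\bar t'_\nu(e)\in\R\sigma_e$ is at
bounded distance from $a_\nu(e)$. After replacing $u$ by $e^{t''}u$, equations
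\eqref{eq:evconv} and \eqref{eq:toric} give
$\ev_e(u_\nu)\to\pi_{\sigma_e}(\ev_e(u))$.

\smallskip\noindent\emph{Step 2: The first inequality.}
If $u'$ has a cluster or an internal node, use \eqref{eq:drop}. Suppose it has
neither, so that nothing was contracted. If $t_\nu$ is unbounded, then
$V_\sigma\ne0$ and the inequality follows. If $t_\nu$ is bounded, then there are
no new tropical edges and no vertex changes its polytope. This is case
\ref{l:good}.

\smallskip\noindent\emph{Step 3: The second inequality.}
Let $\ell$ be one of the linear forms defining the subspace \eqref{eq:sub} for
$\Gamma'$ and the cones $\sigma_{e_j}$. Since $t'_\nu\in V_\sigma$, we have
$\ell(\bar t'_\nu(e_0))=0$. For large $\nu$ the point $\bar t'_\nu(e_0)$ is in
the relative interior of $\sigma_{e_0}$. As $\ell$ does not change sign on this
cone, it vanishes on it. So the subspace \eqref{eq:sub} contains
$\sigma_{e_0}$. Therefore $t\mapsto\bar t(e_0)$ maps $V_\sigma$ onto
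$\R\sigma_{e_0}$, and $2\dim V_\sigma\ge\codim O_{\sigma_{e_0}}$. If
$S_{e_0}\subset\DD$, then $e_0$ lies in a cluster, and \eqref{eq:drop} supplies
the remaining two dimensions.
\end{proof}

A map whose reduced type and strata occur in case \ref{l:bad} is called
\emph{degenerate}. A \emph{branch} is a simple sphere type with exactly one
leg, its \emph{root}. Lemma \ref{lem:trans}, the Sard--Smale theorem and
Proposition \ref{prop:limit} give the following.

\begin{corollary}\label{cor:pseudo}
Let $\Gamma$ be a simple sphere type with a generic perturbation. For any fans,
$\M_\Gamma\to\prod_eY_e^{\Sigma_e}$ is a pseudocycle, and a generic path of
perturbations gives a cobordism of pseudocycles. For a branch $\tau$, the map
$\M_\tau\to Y^\circ$ is flat for every adapted fan.
\end{corollary}

\subsection{Matching at infinity}\label{sec:config}
A \emph{configuration} consists of a central map $u$ of a simple type $\Gamma$
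and, for some of its legs $e_1,\dots,e_r$, elements $z_j\in Z_j$ with
\begin{equation}\label{eq:config}
\phi_{\xi_j}(\ev_{e_j}(u))=f_j(z_j).
\end{equation}
Here $f_j:Z_j\to Y_{e_j}^\circ$ is a flat map, or the root evaluation on the
maps of a branch type. The diffeomorphisms $\phi_{\xi_j}$ are those of Lemma
\ref{lem:move}. Writing $i(Z_j)$ for the dimension or index of $Z_j$, the
configuration has index
\[ i=i(\Gamma)+\sum\nolimits_j\bigl(i(Z_j)-\dim Y_{e_j}\bigr). \]
At $e_j$ use a fan for which $Z_j$ is flat, or which is adapted to the branch.
At the other legs use any fans.

In a \emph{degenerate configuration}, at least one of $u,z_1,\dots,z_r$ is
replaced by a degenerate map or by a point of a manifold $K$ as in
\eqref{eq:flat}. Equation \eqref{eq:config} is then read in a stratum $S_j$.
The \emph{reduced index} of the configuration is
\[ i^\red(u)+\sum\nolimits_j\bigl(i^\red(z_j)-\dim S_j\bigr). \]
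In this formula $i^\red$ means $\dim K$ for a point of $K$, and the usual index
for a non-degenerate element.

\begin{lemma}[Matching at infinity]\label{lem:infinity}
A degenerate configuration has reduced index at most $i-2$.
\end{lemma}

\begin{proof}
By \eqref{eq:flat} and Proposition \ref{prop:limit},
$i^\red(z_j)-\dim S_j\le i(Z_j)-\dim Y_{e_j}$ for every $j$. If $u$ is
degenerate, its own term drops by at least two. If it is not, then every $S_j$
is open, because $\phi_{\xi_j}$ preserves strata. In that case the term of a
degenerate $z_j$ drops by at least two.
\end{proof}

\subsection{The operators and their composition}
Let $v$ be a simple sphere type with one vertex and legs $e_0,\dots,e_r$, and
write $Y_j=Y_{e_j}$. Given $\alpha_j\in H^\even(Y_j^{\Sigma_j};\Q)$ for
$j\ge1$, choose an adapted fan $\Sigma_0$ and put
\begin{equation}\label{eq:Nv}
N_v(\alpha_1,\dots,\alpha_r):=\frac1{n(v)!}\,(\pr_0)_!
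\bigl(\PD[\M_v]\cup\pr_1^*\alpha_1\cup\dots\cup\pr_r^*\alpha_r\bigr).
\end{equation}
Here $[\M_v]$ is the class of the pseudocycle in $\prod_jY_j^{\Sigma_j}$. The
value of \eqref{eq:Nv} on a homology class is a weighted count of smooth
punctured spheres in $\XX_{P(v)}$ whose legs lie on generic cycles.

\begin{proposition}[Vertex operators]\label{prop:vertex}
Formula \eqref{eq:Nv} defines a linear map
$N_v:\bigotimes_{j\ge1}\cH(Y_j)\to\cH(Y_0)$, independent of the fans and of the
perturbation.
\end{proposition}

\begin{proof}
Independence of the perturbation follows from Corollary \ref{cor:pseudo}. By
Proposition \ref{prop:limit}, the limit set of $\M_v$ is covered by maps
$K\to\prod_jS_j$ with $\dim K\le\dim\M_v-\max(2,\codim S_0)$. So
\eqref{eq:refine} and Lemma \ref{lem:pull} show that $\PD[\M_v]$ is pulled back
when $\Sigma_0$ is refined. The same then holds for \eqref{eq:Nv}.

If $\Sigma_1,\dots,\Sigma_r$ are refined, take $\Sigma_0$ adapted to both
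choices. The class $[\M_v]$ pushes forward, and the projection formula shows
that \eqref{eq:Nv} is unchanged.
\end{proof}

Suppose a branch $\tau$ has root vertex $v$, to which branches
$\tau_1,\dots,\tau_r$ are attached. Define recursively
\[ N(\tau):=N_v(N(\tau_1),\dots,N(\tau_r)). \]

\begin{proposition}[Splitting a branch]\label{prop:branch}
For generic perturbations on the vertices of $\tau$, we have
$[\M_\tau]=\bigl(\prod_{v'\in\tau}n(v')!\bigr)N(\tau)$ in $\cH(Y_0)$.
\end{proposition}

\begin{proof}
By induction it suffices to prove
\begin{equation}\label{eq:rec}
[\M_\tau]=n(v)!\,N_v([\M_{\tau_1}],\dots,[\M_{\tau_r}]).
\end{equation}
Choose $\Sigma_j$ adapted to $\tau_j$ for $j\ge1$. Then choose $\Sigma_0$
adapted both to $\tau$ and to $v$ with these fans. The elements of $\M_\tau$
are the configurations with center $v$, constraints $\M_{\tau_j}$ and
$\xi_j=0$.

By Lemma \ref{lem:trans}, each universal space of branches, degenerate or not,
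submerses to its stratum. So for generic perturbations all spaces of
configurations and of degenerate configurations are regular. By Lemma
\ref{lem:infinity}, the evaluations in $Y_0^{\Sigma_0}$ of the degenerate ones
are covered by manifolds of dimension at most $\dim\M_\tau-2$.

Let $E\to Y_0^{\Sigma_0}$ be a generic map from a closed oriented manifold of
dimension complementary to $\M_\tau$. It misses these evaluations and is
transverse to $\M_\tau$. Consider the pseudocycles
\[ \M_v\qquad\text{and}\qquad E\times\M_{\tau_1}\times\dots\times\M_{\tau_r} \]
in $\prod_jY_j^{\Sigma_j}$. A point in the limit set of one and the closure of
the other would give a degenerate configuration evaluating into $E$. So there
is no such point. The intersections of the two pseudocycles are transverse, and
they correspond to the intersections of $\M_\tau$ with $E$. The signs agree,
since all factors are even-dimensional and the complex orientation of $\M_\tau$
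is the fiber product orientation. Hence the two sides of \eqref{eq:rec} take
the same value on $[E]$.
\end{proof}

\section{Deformed maps and split Fukaya algebras}\label{sec:split}

\subsection{Rigid branches}
A branch is \emph{rigid} if attaching its root to a disk vertex in $X_{P_0}$
gives a rigid tropical graph. All disk vertices sit at the point $P_0^\vee$ of
the dual complex. So the positions of different branches can be chosen
independently, and a broken disk has a rigid tropical graph exactly when all
its branches are rigid.

For a rigid branch $\tau$ with markings labelled $1,\dots,n(\tau)$, put
\[ w(\tau):=\frac{\prod_e|\cT(e)|}{n(\tau)!}\,q^{A(\tau)}, \]
where the product includes the root. By stability, every leaf vertex has
markings. Thus $A(\tau)\ge1/\deg\DD$, and the automorphisms of an unlabelled
branch act freely on its labellings. An unlabelled branch therefore underlies
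$n(\tau)!/(|\Aut(\tau)|\prod_vn(v)!)$ labelled ones. By Proposition
\ref{prop:branch}, the class \eqref{eq:bulk} equals
\begin{equation}\label{eq:blabel}
\fb=\sum_{\tau\text{ rigid, labelled}}w(\tau)[\M_\tau].
\end{equation}
It is a Novikov series with coefficients in $\cH_0:=\bigoplus_\mu\cH(Y_\mu)$.
Here $\mu$ runs over the directions of legs in $X_{P_0}$, and $Y_\mu$ is the
corresponding evaluation space. The series converges by Theorem
\ref{thm:analysis}\ref{a:fin}.

Using Lemma \ref{lem:flat}, we make the following choices.
\begin{itemize}
\item A homogeneous basis of each $\cH(Y_\mu)$, and a flat cycle $E_\alpha$
representing each basis element $\alpha$.
\item A generic perturbation $J_\tau$ for each labelled rigid branch. We write
$Z_\tau$ for the resulting flat cycle $\M_\tau$, and we cover its limit set by
the slices of all its spaces of degenerate maps.
\item A flat chain $W_\tau$ with $\partial W_\tau=E_\tau-Z_\tau$, where $E_\tau$
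is the combination of the $E_\alpha$ with class $[Z_\tau]$.
\end{itemize}
Let $\cZ$ be the countable set of flat maps occurring in these chains and in
their boundaries.

\subsection{Deformed maps}
We now interpolate between a leg that is matched to a branch and a leg that is
constrained by a flat chain.

\begin{definition}[Skeleton]
A \emph{skeleton} specifies the inputs and markings of a treed disk in
$X_{P_0}$, and an ordered list of legs with their directions. Each leg is
declared \emph{matched}, \emph{deformed} or \emph{split}, and at most one is
deformed. Each matched or deformed leg carries a rigid branch. The set of all
markings, on the disk and on the branches, is totally ordered. If there is a
deformed leg, there is one more metric parameter $s\in[0,1]$.
\end{definition}

Cutting a boundary edge gives two skeleta, with the induced orders.

\begin{definition}[Deformation datum]
A \emph{deformation datum} assigns to each skeleton a local perturbation on the
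treed disk and the branches. It also assigns to the $j$-th leg a function
$\xi_j$ of the metric parameters, with values in the ball of Lemma
\ref{lem:move}. The data are coherent and satisfy two further axioms.
\begin{enumerate}
\item (Matched legs) At a matched leg $\xi_j=0$. If all legs are matched, the
perturbation is the restriction of the datum $\Pe$ that defines
$CF_\br(\XX,L)$.
\item (End points) Suppose there is a deformed leg, with branch $\tau$. At $s=0$
the datum is that of the skeleton in which this leg is matched. At $s=1$ the
perturbation on $\tau$ is $J_\tau$, and the rest of the datum is that of the
skeleton in which $\tau$ is erased and the leg is split.
\end{enumerate}
\end{definition}

Given a skeleton and an element of $\cZ$ at each split leg, a \emph{deformed
map} is a configuration as in Section \ref{sec:config}. Its central map is a
treed disk in $X_{P_0}$ without sphere components, and its constraints are the
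branches and the chosen elements of $\cZ$. A deformed leg adds one to the index.

\begin{proposition}[Regularity and compactness]\label{prop:moduli}
For generic $\Pe$ there is a deformation datum with the following properties.
All moduli spaces of deformed maps are regular. Those of index zero are finite.
Those of index one are compactified by isolated solutions with exactly one of
these features: a boundary degeneration, $s\in\{0,1\}$, or a point
$z_j\in\partial Z_j$.
\end{proposition}

\begin{proof}
Consider skeleta with $d$ inputs, $n$ markings and $k$ legs. We use induction on
$d+2(n+k)$ and then on the number of weighted inputs, and at each stage we treat
the skeleta with a deformed leg last. The axioms prescribe the datum on some
boundary faces of the space of metric parameters. By induction the
prescriptions agree where faces meet. All data take values in convex sets, so
they extend by cutoff functions of the metric parameters. This preserves
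locality. The skeleta with all legs matched are handled beforehand, during the
inductive construction of $\Pe$.

We claim that a generic extension makes all spaces of configurations and of
degenerate configurations regular, on every face where the datum was not
prescribed. By Lemma \ref{lem:trans} the universal space of central maps is a
manifold. At a split leg, varying $\xi_j$ makes \eqref{eq:config} transverse in
the stratum $S_j$, by Lemma \ref{lem:move}. At a matched or deformed leg,
varying the perturbation on the branch does so, by Lemma \ref{lem:trans}. These
variations are independent of each other and of those on the central map. There
are countably many spaces, so the Sard--Smale theorem proves the claim. On the
prescribed faces regularity holds by induction. For the face $s=1$ we use that
$Z_\tau$ belongs to $\cZ$.

Take a sequence of deformed maps of index at most one. Pass to a subsequence
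whose domains converge, and apply Proposition \ref{prop:limit} to the central
map and to each branch. At a split leg, we may assume that the points $z_j$
converge in $Z_j$, or that their images converge to the image of one of the
manifolds $K$. Equation \eqref{eq:config} persists in the compactifications,
because $\phi_\xi$ extends to them.

If any part of the limit were degenerate, the limit would have negative reduced
index by Lemma \ref{lem:infinity}. The reduced index is additive at broken
edges, so one unbroken part would have negative reduced index. This contradicts
regularity. Hence the limit is a deformed map with some of the listed features.
Each feature lowers the index by one, which gives the statement.
\end{proof}

\subsection{Split Fukaya algebras}
Introduce two symbols: $\sB$, regarded as an even cycle, and $\sI$, regarded as
an odd chain with
\begin{equation}\label{eq:dI}
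\partial\sI:=\sum\nolimits_\tau w(\tau)Z_\tau-\sB.
\end{equation}
Let each of $c_1,\dots,c_k$ be $\sB$, $\sI$ or an element of $\cZ$. Assume that
they are even cycles, except for at most one odd chain. Define
\[ \fq(c_1,\dots,c_k)\in\prod\nolimits_d\Hom(C[1]^{\otimes d},C[1]) \]
by counting the deformed maps of index zero whose $j$-th leg is
\begin{itemize}
\item matched, with any rigid branch, if $c_j=\sB$;
\item deformed, with any rigid branch, if $c_j=\sI$;
\item split and constrained by $c_j$, if $c_j\in\cZ$.
\end{itemize}
The weight of a map is \eqref{eq:weight}. The markings, area and edges of the
branches are included, and a split leg contributes no factor. We sum over all
orders of the markings, average over the $k!$ orders of the legs, and extend
multilinearly. For $k=0$ we include the area zero terms of $m_\br$. The sums
converge by Theorem \ref{thm:analysis}\ref{a:fin}.

The operation $\fq$ is odd if all $c_j$ are even, and it is even otherwise. For
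$k\ge1$ it vanishes when one of the inputs is the strict unit. Indeed, the datum
is then pulled back by forgetting that input, so no solution is isolated. For
$I\subset\{1,\dots,k\}$ write $c_I=(c_j)_{j\in I}$, and let $I'$ be the
complement of $I$.

\begin{proposition}[Boundary relations]\label{prop:relations}
If all $c_j$ are even cycles, then
\begin{equation}\label{eq:rel1}
\sum_I\fq(c_I)\circ\fq(c_{I'})=0.
\end{equation}
If $c_1$ is an odd chain and the others are even cycles, then
\begin{equation}\label{eq:rel2}
\fq(\partial c_1,c_2,\dots,c_k)=\sum_{I\ni1}
\bigl(\fq(c_I)\circ\fq(c_{I'})-\fq(c_{I'})\circ\fq(c_I)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We count the ends of the moduli spaces of index one, using Proposition
\ref{prop:moduli} and Theorem \ref{thm:analysis}\ref{a:glue}. The ends at edges
of length zero cancel in pairs.

By coherence, an end at a broken edge is a pair of deformed maps of index zero,
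with leg sets $I$ and $I'$. If they have $n'$ and $n''$ markings, then
$\binom{n'+n''}{n'}$ total orders induce their given orders. So the weights
\eqref{eq:weight} multiply. Averaging over the orders of all legs induces
independent averages over the orders of $I$ and $I'$. These ends give the
composition terms. As in \cite[Section 10.3]{vw:trop}, the ends with weight $0$
or $\infty$ give the terms containing the classical differential of the homotopy
unit. On tuples containing the strict unit, the relations follow formally from
the unit axioms.

The ends with $z_1\in\partial c_1$ give the left side of \eqref{eq:rel2} when
$c_1\in\cZ$. Suppose $c_1=\sI$. The ends with $s=0$ give
$\fq(\sB,c_2,\dots,c_k)$. At $s=1$ the map on the branch $\tau$ is a point of
$Z_\tau$, and the rest of the datum does not depend on $\tau$. If there are $n$
markings in all, each solution therefore occurs for $\binom{n}{n(\tau)}$ total
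orders. These ends give $\sum_\tau w(\tau)\fq(Z_\tau,c_2,\dots,c_k)$, in
agreement with \eqref{eq:dI}.

It remains to fix the signs. The determinant line of a space of deformed maps is
that of the central disks, tensored with one oriented line for each constraint.
The even lines do not affect signs, so Theorem \ref{thm:analysis}\ref{a:or}
gives \eqref{eq:rel1}. Place the odd line of $c_1$ on the far left. When $c_1$
belongs to the right factor of a composition, this moves it past one odd
operation, which gives the minus sign in \eqref{eq:rel2}. The ends at
$\partial c_1$ then carry a universal sign. We absorb it into the definition of
the operations with an odd argument.
\end{proof}

\begin{definition}[Completely split Fukaya algebra]
For basis elements of $\cH_0$ put
$\fq(\alpha_1,\dots,\alpha_k):=\fq(E_{\alpha_1},\dots,E_{\alpha_k})$, and extend
multilinearly. The algebra $CF(X_{P_0},L;\fb)$ is the module $C$ with the
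structure maps \eqref{eq:msplit}.
\end{definition}

By \eqref{eq:rel1} this is a strictly unital $A_\infty$-algebra. Its operations
$\fq$ involve only skeleta with all legs split. So they count punctured treed
disks in $X_{P_0}$, with data that do not depend on any tropical graph.

\section{Homotopy equivalences}\label{sec:homotopy}

We pass from $\sB$ to $\fb$ by linear interpolation. Each resulting count has at
most one deformed leg, so no quilted disks are needed. The following lemma is
the integration of a pseudo-isotopy, as in \cite{fukaya}.

\begin{lemma}[Integration]\label{lem:int}
Let $m_t$ be strictly unital $A_\infty$-structures on $C$ with a common unit, and
let $h_t$ be even operations. Assume that both are polynomial in $t$ modulo each
power of $q$, and that
\[ \dot m_t=h_t\circ m_t-m_t\circ h_t. \]
Assume also that $h_t$ is divisible by $q^\epsilon$ for some $\epsilon>0$, and
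that it vanishes when an input is the unit. Then there is a strictly unital
$A_\infty$-isomorphism $(C,m_{t=0})\to(C,m_{t=1})$ equal to the identity modulo
$q^\epsilon$.
\end{lemma}

\begin{proof}
Let $\hat m_t$ and $\hat h_t$ be the associated coderivations of the
$q$-adically completed tensor coalgebra of $C[1]$. Picard iteration converges
$q$-adically, so $\dot\cF_t=\hat h_t\cF_t$ has a unique solution with
$\cF_0=\Id$. It is the identity modulo $q^\epsilon$, hence invertible. Since
$\hat h_t$ is an even coderivation, uniqueness shows that $\cF_t$ is a coalgebra
map. The difference $\hat m_t\cF_t-\cF_t\hat m_0$ solves the same equation with
initial value zero, so it vanishes.

The components $f_t$ of $\cF_t$ satisfy $\dot f_t=\sum_dh^d_t(f_t,\dots,f_t)$.
Suppose $f_t$ is strictly unital modulo $q^a$. Then the right side vanishes
modulo $q^{a+\epsilon}$ on every tuple containing the unit, so $f_t$ is strictly
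unital modulo $q^{a+\epsilon}$. Induction gives strict unitality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[ \sE:=\sum_\tau w(\tau)E_\tau,\qquad
\sW:=\sI+\sum_\tau w(\tau)W_\tau,\qquad c_t:=(1-t)\sB+t\sE. \]
By \eqref{eq:dI} we have $\partial\sW=\sE-\sB=\dot c_t$. With $k$ copies of
$c_t$ in each term, define
\[ m_t:=\sum_{k\ge0}\frac1{k!}\fq(c_t,\dots,c_t),\qquad
h_t:=\sum_{k\ge0}\frac1{k!}\fq(\sW,c_t,\dots,c_t). \]
Every argument contributes at least $1/\deg\DD$ to the exponent of $q$. So both
series are polynomial in $t$ modulo each power of $q$, and $h_t$ is divisible by
$q^{1/\deg\DD}$. Relation \eqref{eq:rel1} gives $m_t\circ m_t=0$. Relation
\eqref{eq:rel2} gives
\[ \dot m_t=\sum_{k\ge0}\frac1{k!}\fq(\partial\sW,c_t,\dots,c_t)
=h_t\circ m_t-m_t\circ h_t. \]

At $t=0$ all legs are matched. The deformed maps are then the maps counted by
$m_\br$, together with an order of their $k$ branches. The branches are
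distinguished by their markings, so there are $k!$ orders. Hence
$m_{t=0}=m_\br$. By \eqref{eq:blabel}, $\sE$ is the combination of basis cycles
with class $\fb$. Hence $m_{t=1}=m_\spl$.

Lemma \ref{lem:int} gives the isomorphism. Composing it with the homotopy
equivalence of \cite{vw:trop} gives the statement about $CF(X,L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Substitute \eqref{eq:bulk} into \eqref{eq:msplit}. A rooted rigid graph $\Gamma$
is an unordered collection of rigid branches $\tau_1,\dots,\tau_k$, and it arises
from $k!\prod_j|\Aut(\tau_j)|/|\Aut(\Gamma)|$ ordered tuples. Since $\fq$ is
symmetric, this gives the stated coefficient. Now expand each $N(\tau_j)$ in the
bases, starting from the leaves. Each value of a vertex operator is a finite
combination of basis elements. All classes are even, so no signs occur.
\end{proof}

\section{Finite-dimensional splittings}\label{sec:finite}

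We first compute the simplest vertex operator, over a gluing stratum that need
not be toric.

\begin{example}[Pairs of pants]
Suppose that $\dim T_P=2$ and that $B:=X_P$ is closed. Each evaluation space
$Y(P,\mu)$ compactifies to a $\P^1$-bundle over $B$. Let $\eta$ be half the sum
of the classes of its two boundary sections. Let $v$ be a horizontally constant
trivalent vertex in $\XX_P$ with input directions $\mu_1,\mu_2$. Its maps are
$z\mapsto z^{\mu_1}(1-z)^{\mu_2}x$, so $\M_v\cong\XX_P\setminus\DD$.

If $B$ is a point, the two input evaluations together have degree
$|\det(\mu_1,\mu_2)|/(|\mu_1||\mu_2|)$. After multiplication by the two edge
factors, this is the Mikhalkin multiplicity that appears in \cite{vw:at}.

If $B$ is arbitrary and $\mu_1,\mu_2$ form a lattice basis, then for
$a,b\in H^\even(B;\Q)$,
\[ N_v(a,b)=0,\qquad N_v(a\eta,b)=N_v(a,b\eta)=ab,\qquad
N_v(a\eta,b\eta)=ab\,\eta. \]
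Indeed, $N_v$ is linear over $H^\even(B;\Q)$ and lowers degree by two. So it is
determined by its restriction to a fiber, up to a term in $N_v(\eta,\eta)$ that
is a universal linear expression in the Chern classes of $\XX_P$. Inversion of
the torus preserves $\eta$ and negates these classes, so that term vanishes.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(a) If $\rho\le2$, every cone $c_Q$ has dimension at most one, so there is
exactly one fan. The orbits of a free Hamiltonian torus action are isotropic, so
$\rho\le2$ when $\dim X=4$.

(b) Choose $P$ with $\dim T_P\ge3$, a primitive sublattice
$\Z^3\subset\t_{P,\Z}$, and a point $x_0\in\XX_P\setminus\DD$. Put
$\mu=(0,0,1)$, $a_i=(1,i,0)$ and $Y=Y(P,\mu)$. Let $v_i$ and $v'_j$ be the
horizontally constant trivalent vertices with maps
\[ u(z)=z^{\mu}(1-z)^{a_i}x,\qquad u'(z)=z^{-\mu}(1-z)^{a_j}x',
\qquad x,x'\in\XX_P. \]
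Their evaluations at $z=0$ and at $z=1$ are the classes of $x$ and $x'$.
Constrain the leg $z=1$ of $v_i$ to the point $[x_0]\in Y(P,a_i)$.

To constrain $v'_j$, let $R_j\subset Y(P,a_j)$ be the orbit of $[x_0]$ under the
complex torus of $\Z^3/\Z a_j$. Choose a fan in which the plane $\R^3/\R a_j$ is
a union of cones, and a two-dimensional cone $\sigma$ in this plane. The closure
$\ol R_j$ is a smooth toric surface, and it meets $\ol O_\sigma$ transversally in
one point. Perturb $\ol O_\sigma$ generically and restrict it to the open
stratum. This gives a flat cycle of codimension four that meets $R_j$
transversally, with signed count one. Constrain the leg $z=1$ of $v'_j$ to this
cycle, which does not depend on $i$.

Now match the legs $z=0$ in $Y$. The point constraint and the matching condition
say that $x\in T_{a_i,\C}\,x_0$ and $x'\in T_{\mu,\C}\,x$. Such pairs form a copy
of $(\C^\times)^2$. For $i\ne j$, the evaluation of $u'$ at $z=1$ is a
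holomorphic covering from this torus to $R_j$, of degree
\[ |\det(\mu,a_i,a_j)|=|i-j|. \]
For $i=j$ its image has dimension two and misses the generic cycle. So the count
is $|i-j|$ in all cases.

Finally, $|i+1-j|-2|i-j|+|i-1-j|=2\delta_{ij}$. Hence the rows of the matrix
$(|i-j|)$ span an infinite-dimensional space.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bo} F.~Bourgeois.
\emph{A Morse--Bott approach to contact homology}.
PhD thesis, Stanford University, 2002.

\bibitem{cw} F.~Charest and C.~T. Woodward.
Floer cohomology and flips.
\emph{Mem. Amer. Math. Soc.} 279 (2022).

\bibitem{cm} K.~Cieliebak and K.~Mohnke.
Symplectic hypersurfaces and transversality in Gromov--Witten theory.
\emph{J. Symplectic Geom.} 5 (2007), 281--356.

\bibitem{fukaya} K.~Fukaya.
Cyclic symmetry and adic convergence in Lagrangian Floer theory.
\emph{Kyoto J. Math.} 50 (2010), 521--590.

\bibitem{fooo} K.~Fukaya, Y.-G. Oh, H.~Ohta and K.~Ono.
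\emph{Lagrangian intersection Floer theory: anomaly and obstruction}.
AMS/IP Studies in Advanced Mathematics 46, 2009.

\bibitem{fs} W.~Fulton and B.~Sturmfels.
Intersection theory on toric varieties.
\emph{Topology} 36 (1997), 335--353.

\bibitem{hhs} L.~Herr, D.~Holmes and P.~Spelier.
Splitting and loop theorems in logarithmic Gromov--Witten theory.
arXiv:2608.24718.

\bibitem{mr} D.~Maulik and D.~Ranganathan.
Logarithmic enumerative geometry for curves and sheaves.
arXiv:2311.14150.

\bibitem{ms} D.~McDuff and D.~Salamon.
\emph{$J$-holomorphic curves and symplectic topology}.
Second edition, AMS Colloquium Publications 52, 2012.

\bibitem{parker} B.~Parker.
Notes on exploded manifolds and a tropical gluing formula for Gromov--Witten
invariants. arXiv:1605.00577.

\bibitem{ra} D.~Ranganathan.
Logarithmic Gromov--Witten theory with expansions.
\emph{Algebr. Geom.} 9 (2022), 714--761.

\bibitem{seidel} P.~Seidel.
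\emph{Fukaya categories and Picard--Lefschetz theory}.
European Mathematical Society, 2008.

\bibitem{te} J.~Tevelev.
Compactifications of subvarieties of tori.
\emph{Amer. J. Math.} 129 (2007), 1087--1104.

\bibitem{thom} R.~Thom.
Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables.
\emph{Comment. Math. Helv.} 28 (1954), 17--86.

\bibitem{tonkonog} D.~Tonkonog.
String topology with gravitational descendants, and periods of
Landau--Ginzburg potentials. arXiv:1801.06921.

\bibitem{vw:trop} S.~Venugopalan and C.~T. Woodward.
\emph{Tropical Fukaya algebras}.
EMS Monographs in Mathematics. arXiv:2004.14314.

\bibitem{vw:split} S.~Venugopalan and C.~T. Woodward.
Splitting the diagonal for broken maps. arXiv:2504.15583.

\bibitem{vw:at} S.~Venugopalan and C.~T. Woodward.
Tropical disk potentials for almost toric manifolds. arXiv:2604.03161.

\bibitem{wo} C.~T. Woodward.
Holomorphic disks and tropical Lagrangians. arXiv:2604.27079.

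\bibitem{wu} Y.~Wu.
Splitting of Gromov--Witten invariants with toric gluing strata.
arXiv:2103.14780.

\bibitem{zinger} A.~Zinger.
Pseudocycles and integral homology.
\emph{Trans. Amer. Math. Soc.} 360 (2008), 2741--2765.

\end{thebibliography}

\end{document}
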